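\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{egs}[thm]{Examples}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\D}{\mathbf D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\newcommand{\sO}{\mathsf O}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sB}{\mathsf B}
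\newcommand{\sN}{\mathsf N}
\newcommand{\sF}{\mathsf F}
\newcommand{\sD}{\mathscr D}
\newcommand{\sL}{\mathscr L}
\newcommand{\DDB}{\underline{\Omega}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\HRH}{HRH}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{Higher $F$-nilpotence and Hodge filtrations at every large prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define $m$-$F$-nilpotent singularities for $m\in\frac12\Z_{\geq0}$, the case $m=0$ being $F$-nilpotence. We prove that a complex variety has Hodge rational homology level at least $k$ if and only if its reduction modulo one, equivalently every, large prime is $(k+\frac12)$-$F$-nilpotent. A parallel result computes the depth of the Du Bois complexes. This answers a question of Dirks and Witaszek, for arbitrary singularities and with no ordinarity hypothesis.
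\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Reduction modulo $p$ turns Hodge-theoretic conditions on a complex singularity into conditions on Frobenius. In the best case the answer does not depend on the prime: rational singularities are exactly those which become $F$-rational for $p\gg0$ \cite{Smith,MS97,Hara}. Kawakami and Witaszek \cite{KW} recently extended this to higher rational singularities. For Du Bois and $F$-injective singularities the answer does depend on $p$, and the expected comparison is equivalent to the weak ordinarity conjecture \cite{MS11,BST}.

The gap between $F$-injective and $F$-rational singularities is filled by $F$-nilpotence \cite{BB,ST}. In characteristic zero, the corresponding gap is the first step of a hierarchy. For a complex variety $X$ of pure dimension $d$, one writes
\begin{itemize}
\item $\HRH(X)\geq k$ if the map $\DDB^a_X\to I\DDB^a_X$ from the Du Bois complex to the intersection Du Bois complex is an isomorphism for all $a\leq k$ \cite{PP,DOR};
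\item $c(X)\geq k$ if $\depth\DDB^a_X\geq d-a$ for all $a\leq k$ \cite{CDO}.
\end{itemize}
Extending work of Srinivas and Takagi \cite{ST} on isolated singularities, Dirks and Witaszek \cite{DW} proved that if $\HRH(X)\geq0$ (resp.\ $c(X)\geq0$), then almost all reductions of $X$ are $F$-nilpotent (resp.\ weakly $F$-nilpotent). They obtained the converses from the weak ordinarity conjecture. They also asked for characteristic $p$ counterparts of the conditions with $k>0$, and announced future work on this question.

In this article we give such counterparts for all $k$, in a form which can be tested at a single prime. We use complexes of \'etale sheaves $\Z/p(i)$ indexed by \emph{half-integers} $i\geq0$. For integral $i$, this is the derived $eh$-sheafification of $\Omega^i_{\log}[-i]$. The complex $\Z/p(i-\frac12)$ is a direct summand of the shifted pushforward of $\Z/p(i)$ from the product with a supersingular elliptic curve $P$ (Definition \ref{def:twists}). On a smooth variety, the twists $0,\frac12,1$ compute the flat cohomology of $\Z/p$, $P[p]$, and $\mu_p$.

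\begin{defi}\label{def:intro}
Let $X$ be an equidimensional variety over an algebraically closed field of characteristic $p>2$, and let $m\in\frac12\Z_{\geq0}$. We say that $X$ is \emph{$m$-$F$-nilpotent} if
\[
H^j_\xi(X,\Z/p(i))=0
\]
for all $i\in\frac12\Z$ with $0\leq i\leq m$, all non-generic points $\xi\in X$, and all $j\leq\dim\cO_{X,\xi}$. If this is required only for $j<\dim\cO_{X,\xi}$, we say that $X$ is \emph{weakly $m$-$F$-nilpotent}.
\end{defi}
\noindent Here local cohomology is taken on the strict henselisation. The definition involves no lift and no resolution of singularities, and for $m=0$ it gives the usual notions (Proposition \ref{prop:zero}).

Given a complex variety $X$, fix a model over a finitely generated $\Z$-algebra $A\subseteq\C$, and let $X_s$ be the geometric fibre over a closed point $s\in\Spec A$. A statement holds \emph{for general $s$} if it holds for all closed points of a dense open subset. For $A=\Z$ this means all large primes.

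\begin{thm}\label{thm:main}
Let $X$ be an equidimensional complex variety. For general $s$ and every integer $k\geq0$:
\begin{enumerate}
\item $\HRH(X)\geq k$ if and only if $X_s$ is $(k+\frac12)$-$F$-nilpotent;
\item $c(X)\geq k$ if and only if $X_s$ is weakly $(k+\frac12)$-$F$-nilpotent.
\end{enumerate}
\end{thm}

In particular, $X$ is a rational homology manifold if and only if $X_s$ is $m$-$F$-nilpotent for all $m$. At integral levels the answer depends on the prime, but only within one step.

\begin{cor}\label{cor:integral}
With the same assumptions, for general $s$ and every integer $k\geq 0$,
\[
\HRH(X)\geq k\implies X_s\text{ is $k$-$F$-nilpotent}\implies\HRH(X)\geq k-1.
\]
If Conjecture \ref{conj:ord} holds and $X_s$ is $k$-$F$-nilpotent for general $s$, then $\HRH(X)\geq k$. The same statements hold for $c(X)$ and weak $k$-$F$-nilpotence.
\end{cor}

For $k=0$, the corollary recovers the main theorem of \cite{DW}. The loss of one step does occur at individual primes (Examples \ref{egs}).

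Part (2) of Theorem \ref{thm:main} is a special case of a numerical formula. In the setting of Definition \ref{def:intro}, put
\[
\delta_m(X):=\max\{\dim\cO_{X,\xi}-j\mid \xi\in X,\ H^j_\xi(X,\Z/p(i))\neq0\text{ for some }i\leq m\}.
\]
Thus $\delta_m(X)=0$ exactly when $X$ is weakly $m$-$F$-nilpotent. One may view $\dim X-\delta_m(X)$ as a higher version of the $F$-depth of Hartshorne and Speiser \cite{HS}.

\begin{thm}\label{thm:depth}
Let $X$ be a complex variety of pure dimension $d$. For general $s$ and every integer $k\geq0$,
\[
d-\delta_{k+\frac12}(X_s)=\min_{0\leq a\leq k}\big(\depth\DDB^a_X+a\big).
\]
\end{thm}
\noindent By the formula of Musta\c{t}\u{a} and Popa \cite[Corollary 12.6]{MP}, it follows that $\delta_{d+\frac12}(X_s)$ is the local cohomological defect of the complex variety $X$.

\begin{rmk}
We do not prove the weak ordinarity conjecture, nor the conjecture of \cite{DW} at level $m=0$. The half twist works in a different way. If $\HRH(X)=k-1$, we construct a nonzero module of finite length with a Frobenius action. The twist $k$ detects its fixed vectors, and the twist $k+\frac12$ detects the kernel of Frobenius. Which of these is nonzero is a hard arithmetic question, but at least one always is. For $k=0$, the extra half step is an injectivity condition on Frobenius of the kind that \cite{DW} deduce from weak ordinarity.
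\end{rmk}

The other ingredient is a vanishing theorem for logarithmic forms (Proposition \ref{prop:log}). Its proof follows the method of Hara \cite{Hara}, which was applied to higher forms in \cite{KW}. Definition \ref{def:intro} is modelled on the description of $F$-nilpotence by perverse $\mathbf F_p$-sheaves in \cite{BBLSZ}. The use of a supersingular elliptic curve as a half Tate twist is borrowed from the study of zeta values, see \cite{Ram}.

We end by stating the conjecture used in the conditional part of Corollary \ref{cor:integral}, and nowhere else. It predicts reductions which are ordinary in the sense of \cite{BK}. At level $k$ we need it only for $a\leq k+1$, and the case $a=1$ is equivalent to weak ordinarity (see \cite{MS11,BST}).

\begin{conj}[Ordinarity conjecture]\label{conj:ord}
Let $V$ be a smooth projective scheme over a field of characteristic zero, with a model over a finitely generated subring $A$. Then the closed points $s$ such that $H^j(V_s,B\Omega^a_{V_s})=0$ for all $j$ and $a$ are dense in $\Spec A$.
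\end{conj}

\section{Preliminaries}

\subsection{Notation and terminology}\label{ss:notation}
Varieties are reduced, separated, and of finite type over a field. Throughout, $X$ has pure dimension $d$, and $d_\xi:=\dim\cO_{X,\xi}$.

\begin{itemize}
\item For a complex $K$ of \'etale sheaves, $H^j_\xi(K)$ is the cohomology of $\Spec\cO^{\rm sh}_{X,\xi}$ with support in the closed point. For $K\in D^b_{\rm coh}(X)$, it is the usual local cohomology tensored with $\cO^{\rm sh}_{X,\xi}$. If $\D$ denotes Grothendieck duality, then local duality gives
\begin{equation}\label{eq:duality}
H^j_\xi(K)=0\iff\cH^{d_\xi-d-j}(\D K)_\xi=0.
\end{equation}
The depth of $K$ is the least $j$ such that $H^j_x(K)\neq0$ for some closed point $x$.

\item Our statements are unaffected by enlarging or localising $A$, and we do so freely. By generic freeness, the sheaves $\cH^q(\D K)$ commute with reduction for general $s$ (cf.\ \cite[Section 2.4]{KW}). So by \eqref{eq:duality}, a vanishing of the form ``$H^j_\xi(K)=0$ for all $\xi$ and all $j\leq d_\xi-r$'' passes to general reductions. So does the vanishing or non-vanishing of $H^j_\xi(K)$ at the generic point of a fixed irreducible subvariety.

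\item A \emph{hyperresolution} $\epsilon\colon X_\bullet\to X$ is a cubical hyperresolution as in \cite{GNPP}. It is built from finitely many abstract blow-up squares, and its terms are smooth, projective over $X$, and of dimension at most $d$. It is \emph{adapted} to a closed subset $S\subseteq X$ if, on each connected component of each term, the preimage of $S$ is either everything or a simple normal crossing divisor, possibly empty. The components of the second kind form a subdiagram $X'_\bullet$ with divisors $E_\bullet$. Adapted hyperresolutions exist in characteristic zero and reduce to adapted hyperresolutions for general $s$.
\end{itemize}

\subsection{Cartier operators}
Let $Y$ be smooth over a perfect field of characteristic $p$, and let $E$ be a simple normal crossing divisor, possibly empty. We put $a$-forms, closed $a$-forms, and exact $a$-forms in degree $a$:
\[
\sO^a:=\Omega^a_Y(\log E)[-a],\qquad \sZ^a:=Z\Omega^a_Y(\log E)[-a],\qquad \sB^a:=B\Omega^a_Y(\log E)[-a].
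\]
The last two are $\cO_Y$-modules through Frobenius. With this structure the Cartier operator $C\colon\sZ^a\to\sO^a$ is linear, and the inclusion $\iota\colon\sZ^a\to\sO^a$ is $p$-linear. Let $\sN^a$ be the fibre of $\iota-C$ on the \'etale site. If $E=\emptyset$, then $\sN^a=\Omega^a_{Y,\log}[-a]$. We have $\sB^0=0$ and three exact triangles
\begin{align}
&\sB^a\longrightarrow\sZ^a\xrightarrow{\ C\ }\sO^a\xrightarrow{+1},\label{T1}\\
&\sB^{a+1}\longrightarrow\sZ^a\xrightarrow{\ \iota\ }\sO^a\xrightarrow{+1},\label{T2}\\
&\sN^a\longrightarrow\sZ^a\xrightarrow{\iota-C}\sO^a\xrightarrow{+1}.\label{T3}
\end{align}

A \emph{Cartier system} $K$ is a collection of complexes $K(\sO^a)$, $K(\sZ^a)$, $K(\sB^a)$, $K(\sN^a)$ with such triangles and with $K(\sB^0)=0$. The constructions above are functorial in $(Y,E)$ at the level of complexes. Hence a hyperresolution adapted to $S$ gives Cartier systems on $X$:
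\[
\sD(\sF):=R\epsilon_*\sF_{X_\bullet},\qquad \sL_S(\sF):=R\epsilon_*\sF_{(X'_\bullet,E_\bullet)},
\]
where $\sF$ is any of the four symbols. We define a third Cartier system $\Gamma_S$, supported on $S$, as the fibre of the natural map:
\begin{equation}\label{eq:local}
\Gamma_S(\sF)\longrightarrow\sD(\sF)\longrightarrow\sL_S(\sF)\xrightarrow{+1}.
\end{equation}
For $\sF=\sO^a$ we use the same notation in characteristic zero, where $\sD(\sO^a)=\DDB^a_X[-a]$.

\begin{lem}\label{lem:devissage}
Let $K$ be a Cartier system with $H^jK(\sO^a)=0$ for all $a\leq k$ and $j\leq n$.
\begin{enumerate}
\item For all $a\leq k$ and $j\leq n$, we have $H^jK(\sZ^a)=H^jK(\sN^a)=H^jK(\sB^{a+1})=0$.
\item Let $K\to K'$ be a map to another Cartier system satisfying the same hypothesis. If it is injective on $H^{n+1}K(\sO^a)$ for all $a\leq k$, then it is injective on $H^{n+1}K(\sB^{k+1})$.
\end{enumerate}
\end{lem}
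\begin{proof}
Both parts go by induction on $a$, starting from $K(\sB^0)=0$. For (1), triangle \eqref{T1} passes from $\sB^a$ to $\sZ^a$. Triangles \eqref{T2} and \eqref{T3} then pass to $\sB^{a+1}$ and $\sN^a$. For (2), use that for both systems the sequences
\[
0\to H^{n+1}(\sB^a)\to H^{n+1}(\sZ^a)\to H^{n+1}(\sO^a),\qquad 0\to H^{n+1}(\sB^{a+1})\to H^{n+1}(\sZ^a)
\]
are exact when $a\leq k$.
\end{proof}

\subsection{Half-integral Tate twists}
In this subsection and the next, the ground field is algebraically closed of characteristic $p>2$. Fix a supersingular elliptic curve $P$ and write $\pi\colon X\times P\to X$ for the projection. A superscript ``$-$'' denotes the summand on which the involution $[-1]$ of $P$ acts by $-1$.

\begin{defi}\label{def:twists}
For an integer $i\geq0$, let $\Z/p(i)_X$ be the derived pushforward to the \'etale site of $X$ of the $eh$-sheafification of $\Omega^i_{\log}[-i]$. For an integer $i\geq1$, put
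\[
\Z/p(i-\tfrac12)_X:=\big(R\pi_*\Z/p(i)_{X\times P}\big)^-[1].
\]
\end{defi}

We refer to \cite{Geisser} for the $eh$-topology. Its cohomology takes abstract blow-up squares to homotopy pullback squares, and $\Z/p(0)_X$ is the constant sheaf $\mathbf F_p$. We also need the following theorem of Elmanto and Morrow, which does not assume resolution of singularities.

\begin{thm}[{\cite[Section 6]{EM}}]\label{thm:EM}
For a smooth variety $Y$ in characteristic $p$, the natural map $R\Gamma_{\text{\rm\'et}}(Y,\Omega^i_{\log})\to R\Gamma_{eh}(Y,\Omega^i_{\log})$ is an isomorphism for every $i\geq 0$.
\end{thm}

\begin{lem}\label{lem:half}
Let $Y$ be smooth and let $i\geq1$. Then $(R\pi_*\Omega^i_{Y\times P,\log})^-$ is concentrated in degree one, and there is an exact sequence, functorial in $Y$,
\[
0\to B\Omega^i_Y\to(R^1\pi_*\Omega^i_{Y\times P,\log})^-\to B\Omega^i_Y\to0.
\]
\end{lem}
\begin{proof}
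On $Y\times P$, the sheaf $\Omega^i_{\log}$ is resolved by $C^{-1}-1\colon\Omega^i\to\Omega^i/B\Omega^i$, placed in degrees $0$ and $1$. We have $\Omega^i=(\Omega^i_Y\boxtimes\cO_P)\oplus(\Omega^{i-1}_Y\boxtimes\Omega^1_P)$. Projecting to the first summand gives a quotient complex $Q$ with kernel $Q'$, where
\begin{gather*}
Q=\big[\Omega^i_Y\boxtimes\cO_P\xrightarrow{C^{-1}\boxtimes F-1}(\Omega^i_Y/B\Omega^i_Y)\boxtimes\cO_P\big],\qquad
Q'=\big[\Omega^{i-1}_Y\boxtimes\Omega^1_P\xrightarrow{C^{-1}-1}\cG\big],\\
\cG=(\Omega^{i-1}_Y\boxtimes\Omega^1_P)\big/\big(B\Omega^{i-1}_Y\boxtimes\Omega^1_P+Z\Omega^{i-1}_Y\boxtimes B\Omega^1_P\big).
\end{gather*}
All terms are coherent after Frobenius pushforward, so we may compute with the K\"unneth formula. The involution acts by $-1$ on $H^1(P,\cO_P)$ and $H^0(P,\Omega^1_P)$, and trivially on $H^0(P,\cO_P)$ and $H^1(P,\Omega^1_P)$.

Frobenius is zero on $H^1(P,\cO_P)$. Hence, up to sign, $(R\pi_*Q)^-$ is the projection $\Omega^i_Y\to\Omega^i_Y/B\Omega^i_Y$ placed in degrees $1$ and $2$. This is $B\Omega^i_Y[-1]$.

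For $Q'$, the Cartier isomorphisms on $Y$ and $P$ give an exact sequence
\[
0\to\Omega^{i-1}_Y\boxtimes\Omega^1_P\xrightarrow{C^{-1}}\cG\xrightarrow{d\boxtimes1}B\Omega^i_Y\boxtimes\Omega^1_P\to0.
\]
Fix a generator $\omega$ of $H^0(P,\Omega^1_P)$. Then $(R\pi_*\cG)^-$ is a sheaf, and it is an extension of $B\Omega^i_Y$ by $\Omega^{i-1}_Y$. Since $P$ is supersingular, $\omega$ is locally exact. Therefore the map $\alpha\mapsto[\alpha\boxtimes\omega]$ kills closed forms, and so it splits this extension. In terms of the splitting, $(R\pi_*Q')^-$ is the complex
\[
\Omega^{i-1}_Y\to\Omega^{i-1}_Y\oplus B\Omega^i_Y,\qquad\alpha\mapsto(\alpha,-d\alpha).
\]
This is again $B\Omega^i_Y[-1]$. All these identifications commute with pullback in $Y$.
\end{proof}

\begin{prop}\label{prop:compute}
Suppose that $X$ has a hyperresolution, and let $a\geq0$ and $n$ be integers. Then $\Z/p(a)_X\cong\sD(\sN^a)$. Moreover, for every $\xi\in X$,
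\[
H^j_\xi(\Z/p(a+\tfrac12))=0\text{ for all }j\leq n\iff H^j_\xi(\sD(\sB^{a+1}))=0\text{ for all }j\leq n.
\]
\end{prop}
\begin{proof}
The first claim follows from descent for abstract blow-ups and Theorem \ref{thm:EM}. Applying it to $X_\bullet\times P$ and using Lemma \ref{lem:half}, we get an exact triangle
\[
\sD(\sB^{a+1})\to\Z/p(a+\tfrac12)_X\to\sD(\sB^{a+1})\xrightarrow{+1}.
\]
This gives the implication from right to left. Conversely, if $j$ is the least integer with $H^j_\xi(\sD(\sB^{a+1}))\neq0$, then this group injects into $H^j_\xi(\Z/p(a+\frac12))$.
\end{proof}

\subsection{$F$-nilpotent singularities}
A reduced equidimensional $F$-finite local ring $(R,\m)$ of dimension $h$ is \emph{weakly $F$-nilpotent} if Frobenius is nilpotent on $H^j_\m(R)$ for $j<h$. It is \emph{$F$-nilpotent} if Frobenius is also nilpotent on the tight closure $0^*\subseteq H^h_\m(R)$.

\begin{lem}\label{lem:fixed}
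Let $(R,\m)$ be a strictly henselian local $\mathbf F_p$-algebra. Let $M\neq0$ be an $R$-module of finite length with an injective $p$-linear map $\phi\colon M\to M$. Then $\phi$ has a nonzero fixed vector.
\end{lem}
\begin{proof}
We have $\phi^e(\m M)\subseteq\m^{[p^e]}M=0$ for $e\gg0$, so $M$ is a vector space over the separably closed field $R/\m$. The spans of the sets $\phi^e(M)$ are nonzero and decreasing. On their stable value the linearisation of $\phi$ is bijective, so this space is spanned by fixed vectors by Lang's theorem.
\end{proof}

The next statement is known \cite{BBLSZ}. We include the argument for completeness.

\begin{prop}\label{prop:zero}
The variety $X$ is (weakly) $0$-$F$-nilpotent if and only if it is (weakly) $F$-nilpotent.
\end{prop}
\begin{proof}
Dually, the classical conditions say that certain coherent Cartier modules are nilpotent. They therefore define open subsets of $X$ and are insensitive to strict henselisation, cf.\ \cite[Section 2]{ST}. Let $R=\cO^{\rm sh}_{X,\xi}$ have dimension $h\geq1$. Suppose that Frobenius is nilpotent on $H^j_\m(R)$ for $j<j_0$. Then the Artin--Schreier sequence gives
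\[
H^j_\xi(\mathbf F_p)=0\ \text{ for } j<j_0,\qquad H^{j_0}_\xi(\mathbf F_p)=H^{j_0}_\m(R)^{F=1}.
\]
A fixed vector of $H^h_\m(R)$ lies in $0^*$. So the classical conditions imply ours.

Conversely, let $\xi$ be a generic point of the locus where the classical condition fails. Consider the first of the modules $H^0_\m(R),\ldots,H^{h-1}_\m(R),0^*$ which is not Frobenius nilpotent. Modulo its nilpotent part it has finite length. By Lemma \ref{lem:fixed}, this quotient has a nonzero fixed vector, which lifts because $F-1$ is bijective on the nilpotent part. So our condition fails at $\xi$.
\end{proof}

\subsection{Hodge rational homology level}
Now let $X$ be a complex variety. For $M\in D^b{\rm MHM}(X)$ put
\[
\Gr^aM:=\Gr^F_{-a}\DR(M)\in D^b_{\rm coh}(X).
\]
This functor is exact and takes single mixed Hodge modules to $D^{\leq0}$. It satisfies $\D\Gr^aM\cong\Gr^{-a}\D M$ \cite{Sai88,Sai90}.

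Let $i\colon S\to X$ be a closed embedding with open complement $u\colon U\to X$. By Saito's comparison with the usual and logarithmic Du Bois complexes \cite[Section 4]{Sai00}, the functor $\Gr^a$ takes the triangle $i_*i^!\Q^H_X\to\Q^H_X\to u_*\Q^H_U$ to \eqref{eq:local}. Thus
\begin{equation}\label{eq:Saito}
\Gr^a(i_*i^!\Q^H_X)\cong\Gamma_S(\sO^a),\qquad\Gr^a\Q^H_X\cong\DDB^a_X[-a],\qquad\Gr^a(u_*\Q^H_U)\cong\sL_S(\sO^a).
\end{equation}

Call $M$ \emph{$k$-negligible} if $\Gr^aM=0$ for all $a\leq k$. Both $\Q^H_X$ and $\IC^H_X$ are $(-1)$-negligible. The following two lemmas are standard in the study of these invariants, cf.\ \cite{PP,DOR,CDO,Burke}.

\begin{lem}\label{lem:MHM}
Let $M\in D^b{\rm MHM}(X)$ and $\xi\in X$.
\begin{enumerate}
\item If $M\in D^{\geq n}$, then $H^j_\xi(\Gr^aM)=0$ for all $a$ and all $j<n-d+d_\xi$.
\item $M$ is $k$-negligible if and only if all its cohomology modules are.
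\item If $M\in D^{\leq n}$ is $(k-1)$-negligible, then $H^j_\xi(\Gr^kM)=0$ for $j>n-d+d_\xi$.
\item If $u^*M$ is $k$-negligible, then so is $u_*u^*M$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $N=\D M$. In (1), we have $\Gr^{-a}N\in D^{\leq-n}$, and we apply \eqref{eq:duality}.

For the rest, work locally with right $\mathcal D$-modules on a smooth ambient variety $W$. The complex $\D\Gr^aM=\Gr^F_a\DR(N)$ is an iterated extension of the complexes $\Gr^F_{a-l}N\otimes\bigwedge^lT_W[l]$ with $l\geq0$. If $F_{k-1}N$ is acyclic, it therefore vanishes for $a<k$ and equals $F_kN$ for $a=k$. By strictness, $\cH^q(F_kN)=F_k\cH^qN$. Induction on $k$ now shows that $M$ is $k$-negligible if and only if $F_k\cH^qN=0$ for all $q$. This gives (2). In (3), we get $\D\Gr^kM=F_kN\in D^{\geq-n}$, and we apply \eqref{eq:duality}.

For (4), we must show that $u_!$ preserves the vanishing of $F_k$ on cohomology modules. By truncation and a \v{C}ech complex, we reduce to a single module $N$ on $U=\{t\neq0\}$. After a graph embedding we may assume that $t$ is a coordinate. Then by \cite[Section 3.2]{Sai88} and \cite[Section 2]{Sai90},
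\[
F_k(u_!N)=\sum_{l\geq0}(V_{<0}\cap u_*F_{k-l}N)\,\partial_t^l,
\]
and this vanishes when $F_kN=0$.
\end{proof}

For each integer $r\geq0$ we define an exact triangle $\cK_r\to\Q^H_X\to\cC_r$ by
\[
\cC_0:=\IC^H_X[-d],\qquad\cC_r:=\tau_{>d-r}\Q^H_X\quad(r\geq1).
\]
The complex $\cK_r$ lies in $D^{\leq d-r}$, is $(-1)$-negligible, and is supported on the singular locus. By definition, $\HRH(X)\geq k$ if and only if $\cK_0$ is $k$-negligible.

\begin{lem}\label{lem:depth}
For $r\geq1$, the complex $\cK_r$ is $k$-negligible if and only if $\depth\DDB^a_X+a>d-r$ for all $a\leq k$.
\end{lem}
\begin{proof}
Let $x$ be a closed point. By Lemma \ref{lem:MHM}(1), we have $H^j_x(\Gr^a\cK_r)=H^j_x(\DDB^a_X[-a])$ for $j\leq d-r$. This gives one implication. For the other, let $a$ be minimal with $\Gr^a\cK_r\neq0$. By Lemma \ref{lem:MHM}(3), $H^j_x(\Gr^a\cK_r)\neq0$ for some $x$ and some $j\leq d-r$.
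\end{proof}

\begin{prop}\label{prop:Hodge}
Let $S\subseteq X$ be closed and nowhere dense. Suppose that $\cK_r$ is $k$-negligible on $U=X\setminus S$. Then for all $a\leq k$ and $\xi\in X$:
\begin{enumerate}
\item $H^j_\xi(\sL_S(\sO^a))=0$ for $j<d_\xi-r$;
\item $H^j_\xi(\Gamma_S(\sO^a))\cong H^j_\xi(\Gr^a\cK_r)$ for $j\leq d_\xi-r$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lem:MHM}(4), $\Gr^a(u_*u^*\cK_r)=0$. Hence
\[
\Gr^a(u_*\Q^H_U)\cong\Gr^a(u_*u^*\cC_r),\qquad\Gr^a(i_*i^!\cK_r)\cong\Gr^a\cK_r.
\]
The functors $u_*$ and $i^!$ are left exact, and $\IC^H_X$ has no nonzero subobject supported on $S$. Thus $u_*u^*\cC_r\in D^{\geq d-r}$ and $i_*i^!\cC_r\in D^{\geq d-r+1}$. Both claims now follow from Lemma \ref{lem:MHM}(1) and \eqref{eq:Saito}.
\end{proof}

\section{Proof of the main theorem}

All the conditions are local, so from now on $X$ is an affine complex variety. We study the two outer terms of \eqref{eq:local} on $X_s$, beginning with the logarithmic one.

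\begin{setting}\label{set:log}
Let $Z$ be the singular locus of $X$. Let $f\colon Y\to X$ be a log resolution of the ideal of $Z$ obtained by blowing up centres over $Z$, and put $E=f^{-1}(Z)^{\rm red}$. There is a $\Q$-divisor $\Delta$ with support $E$ and coefficients in $(0,1)$ such that $-\Delta$ is $f$-ample. Complete $f$ to a hyperresolution whose other components all map into $Z$. Then $\sL_Z(\sF)=Rf_*\sF_{(Y,E)}$.
\end{setting}

\begin{prop}\label{prop:log}
In Setting \ref{set:log}, for general $s$, all $\xi\in Z_s$, and all $a\geq0$,
\[
H^j_\xi(\sL_Z(\sB^a))=H^j_\xi(\sL_Z(\sN^a))=0\qquad\text{for }j\leq d_\xi.
\]
\end{prop}
\begin{proof}
Put $h=d_\xi$ and write $H^j(-)$ for $H^j_\xi(Rf_{s*}(-))$. For $n\geq0$, let $\sO^a_n$, $\sZ^a_n$, and $\sB^a_n$ be the degree $a$ terms, cycles, and boundaries of the complex $\Omega^\bullet_{Y_s}(\log E_s)(\lfloor p^n\Delta_s\rfloor)$, placed in degree $a$. For $n=0$ these are $\sO^a$, $\sZ^a$, and $\sB^a$. For $n\geq1$, \cite[Lemma 3.3]{Hara} gives exact triangles
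\begin{equation}\label{eq:Hara}
\sB^a_n\to\sZ^a_n\xrightarrow{C}\sO^a_{n-1}\xrightarrow{+1},\qquad\sB^{a+1}_n\to\sZ^a_n\xrightarrow{\iota}\sO^a_n\xrightarrow{+1}.
\end{equation}
The maps $C$ and $\iota$ commute with the inclusions which increase $n$.

For general $s$ we have
\begin{equation}\label{eq:van}
H^j(\sO^a_0)=0\ \text{ for }j<h,\qquad H^j(\sO^a_n)=0\ \text{ for }j<h+a\text{ and }n\geq1.
\end{equation}
The first vanishing is the reduction of Proposition \ref{prop:Hodge}(1) with $r=0$, which applies to every $a$ because $X\setminus Z$ is smooth. For the second, Serre vanishing on the model gives $l_0$ such that
\[
R^qf_*\big(\Omega^a_Y(\log E)^\vee\otimes\omega_Y(-\lfloor l\Delta\rfloor)\big)=0\qquad\text{for all }a,\ q>0,\ l\geq l_0.
\]
As the sheaves are $A$-flat and all their higher direct images vanish, the same holds on every fibre. Now take $p\geq l_0$ and apply \eqref{eq:duality}.

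By \eqref{eq:van} and Lemma \ref{lem:devissage}, the proposition holds for $j<h$. We treat $j=h$ in three steps.

\smallskip\noindent\emph{Step 1. For $n\geq1$ and all $a$, the map $\iota$ is injective on $H^h(\sZ^a_n)$.}
It suffices to show that $H^h(\sB^a_n)=0$ for all $a\geq1$. This is clear for $a>d$, and we use descending induction. If $a\geq1$ and $H^h(\sB^{a+1}_n)=0$, then the second triangle in \eqref{eq:Hara} and \eqref{eq:van} give $H^h(\sZ^a_n)=0$. Since $H^{h-1}(\sO^a_{n-1})=0$, the first triangle gives $H^h(\sB^a_n)=0$.

\smallskip\noindent\emph{Step 2. For all $a$, we have $H^h(\sB^a_0)=0$, and $\iota$ is injective on $H^h(\sZ^a_0)$.}
We use ascending induction. Suppose that $H^h(\sB^a_0)=0$. Then $C\colon H^h(\sZ^a_0)\to H^h(\sO^a_0)$ is injective. It factors through $H^h(\sZ^a_1)$, so $H^h(\sZ^a_0)\to H^h(\sZ^a_1)$ is injective. By Step 1, $\iota$ is then injective on $H^h(\sZ^a_0)$. Since $H^{h-1}(\sO^a_0)=0$, triangle \eqref{T2} gives $H^h(\sB^{a+1}_0)=0$.

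\smallskip\noindent\emph{Step 3. For all $a$, we have $H^h(\sN^a)=0$.}
By \eqref{T3} and \eqref{eq:van}, this group consists of the $z\in H^h(\sZ^a_0)$ with $\iota z=Cz$. Let $z_n\in H^h(\sZ^a_n)$ and $w_n\in H^h(\sO^a_n)$ be the images of $z$ and $\iota z$. For $n\geq1$,
\[
\iota z_n=w_n,\qquad Cz_n=w_{n-1}.
\]
The colimit of the $\sO^a_n$ is a derived pushforward from $Y_s\setminus E_s$, so it has no local cohomology at $\xi\in Z_s$. Hence $w_n=0$ for $n\gg0$. By Step 1, $w_n=0$ implies $z_n=0$, and so $w_{n-1}=0$. Thus $w_0=0$, and $z=0$ by Step 2.
\end{proof}

We turn to the term $\Gamma_S$, at a place where the Hodge-theoretic condition first fails.

\begin{setting}\label{set:fail}
Suppose that $\cK_r$ is $(k-1)$-negligible but not $k$-negligible. Let $S$ be the support of $\Gr^k\cK_r$. After shrinking $X$, we may assume that $S$ is irreducible. Let $\xi$ be its generic point, put $n=d_\xi-r$, and fix a hyperresolution adapted to $S$.

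Choose a morphism $X\to T=\mathbf A^{\dim S}$ which is generically finite on $S$. We shrink $T$ and replace $X$ by the preimage. In this way we may assume that $S\to T$ is finite \'etale, that all terms of $X_\bullet$ are smooth over $T$, and that the $E_\bullet$ are relative simple normal crossing divisors. We arrange the same on the model over $A$. The generic point of $S_s$ is also denoted by $\xi$.
\end{setting}

By Proposition \ref{prop:Hodge} and Lemma \ref{lem:MHM}(3), the following hold on $X$, and hence on $X_s$ for general $s$:
\begin{alignat}{2}
H^j_\xi(\Gamma_S(\sO^a))&=0&\quad&\text{for }a<k\text{ and }j\leq n,\label{eq:a}\\
H^j_\xi(\Gamma_S(\sO^k))&\neq0&&\text{for some }j\leq n,\label{eq:b}\\
H^j_\xi(\sL_S(\sO^a))&=0&&\text{for }a\leq k\text{ and }j<n.\label{eq:c}
\end{alignat}
Since $\Gamma_S$ is supported on $S$, its local cohomology at $\xi$ is its geometric stalk. In particular, on $X_s$, the $\cO^{\rm sh}_{X_s,\xi}$-module
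\[
M^j_s:=H^j_\xi(\Gamma_S(\sO^k))
\]
has finite length.

\begin{prop}\label{prop:Frob}
In Setting \ref{set:fail}, for general $s$ and all $j\leq n$, the map
\[
C\colon H^j_\xi(\Gamma_S(\sZ^k))\to M^j_s
\]
is bijective. Thus $\phi:=\iota\circ C^{-1}$ is a $p$-linear endomorphism of $M^j_s$. If Conjecture \ref{conj:ord} holds, then there is a dense set of $s$ for which $\phi$ is injective for all $j\leq n$.
\end{prop}
\begin{proof}
Injectivity of $C$ follows from \eqref{eq:a} and Lemma \ref{lem:devissage}(1). To prove surjectivity, we compare with a geometric fibre over $T$.

Let $K$ be a separable closure of the function field of $T_s$, and let $\overline K$ be an algebraic closure. Let $G$ be the Cartier system of derived global sections of $\Gamma_S$ over $X_s\times_{T_s}\Spec K$. Here the forms are absolute, so they include the differentials of $K$. The system $G$ is a finite direct sum of copies of the geometric stalk of $\Gamma_S$ at $\xi$, so it suffices to treat $G$. Let $G'$ be the Cartier system of derived global sections of $\Gamma_S$ formed on the fibre over the perfect field $\overline K$. Pullback of forms gives a map $G\to G'$.

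\smallskip\noindent\emph{Step 1. Comparison of $G$ and $G'$.}
Let $G_{/K}(\sO^a)$ be the analogue of $G(\sO^a)$ for forms relative to $K$. Then $G'(\sO^a)=G_{/K}(\sO^a)\otimes_K\overline K$. The fibre of $G(\sO^a)\to G_{/K}(\sO^a)$ is an iterated extension of the complexes
\[
\Omega^l_K\otimes_KG_{/K}(\sO^{a-l})[-l],\qquad l\geq1.
\]
If $G_{/K}(\sO^b)\in D^{>n}$ for all $b<a$, then this fibre lies in $D^{>n+1}$. By induction on $a$ and \eqref{eq:a}, we obtain
\begin{alignat}{2}
&H^jG'(\sO^a)=0&\quad&\text{for }a<k\text{ and }j\leq n,\label{eq:d}\\
&H^jG(\sO^a)\to H^jG'(\sO^a)\text{ is injective}&&\text{for }a\leq k\text{ and }j\leq n+1.\label{eq:e}
\end{alignat}
Lemma \ref{lem:devissage}, applied with $k-1$, now shows that
\begin{equation}\label{eq:f}
H^{j+1}G(\sB^k)\to H^{j+1}G'(\sB^k)\quad\text{is injective for }j\leq n.
\end{equation}

\smallskip\noindent\emph{Step 2. Surjectivity for $G'$.}
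The construction of $\Gamma_S$ applies equally to the de Rham complex and to its truncations. We claim that for general $s$,
\begin{equation}\label{eq:count}
\dim H^jG'(\Omega^\bullet)=\sum_a\dim H^jG'(\sO^a)\qquad\text{for all }j.
\end{equation}
Indeed, form the corresponding complexes relative to the model $T_A$. They are built from $T_A$-flat coherent sheaves with proper support over $T_A$. After shrinking $T$ and $\Spec A$, their cohomology modules are therefore finite free and commute with base change. So it suffices to check the equality at a general point $t\in T(\C)$. There the left side is the dimension of $H^j_{S_t}(X_t,\C)$. By \eqref{eq:Saito}, the terms on the right are the dimensions of its Hodge graded pieces. This proves \eqref{eq:count}.

By the Cartier isomorphism, the filtration $\tau_{\leq a}\Omega^\bullet$ has graded pieces $\sO^a$, up to a Frobenius twist of $\overline K$. Hence \eqref{eq:count} forces its spectral sequence to degenerate. In particular, $H^jG'(\tau_{\leq k}\Omega^\bullet)\to H^jG'(\sO^k)$ is surjective. Now consider the exact sequence of complexes
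\[
0\to\sZ^k\to\tau_{\leq k}\Omega^\bullet\to\Omega^{<k}\to0.
\]
By \eqref{eq:d}, we have $H^jG'(\Omega^{<k})=0$ for $j\leq n$. So $C\colon H^jG'(\sZ^k)\to H^jG'(\sO^k)$ is surjective for $j\leq n$.

Equivalently, the boundary map $H^jG'(\sO^k)\to H^{j+1}G'(\sB^k)$ vanishes. By \eqref{eq:f}, it also vanishes for $G$. This proves the first assertion.

\smallskip\noindent\emph{Step 3. Ordinary primes.}
Let $V\to T$ be the disjoint union of the strata of the divisors $E_\bullet$ and of the components of $X_\bullet$ lying over $S$. It is smooth and projective. Conjecture \ref{conj:ord} gives a dense set of closed points of $T_A$ over which the fibre of $V$ is ordinary. Their images $s$ are dense in $\Spec A$. For such $s$, the fibre $V_{\overline K}$ is ordinary by semicontinuity \cite[Section 1]{Illusie}.

For a pair $(Y,E)$, let $E^{(l)}$ be the disjoint union of the strata of codimension $l$. The residue maps of the weight filtration are surjective on closed forms, as one sees in \'etale coordinates. So $B\Omega^{k+1}_Y(\log E)/B\Omega^{k+1}_Y$ has a filtration with quotients $B\Omega^{k+1-l}_{E^{(l)}}$ for $l\geq1$. It follows that $G'(\sB^{k+1})=0$, and so $\iota$ is injective on $H^jG'(\sZ^k)$. For $j\leq n$, the group $H^jG(\sZ^k)$ injects into $H^jG'(\sZ^k)$, by \eqref{eq:e} and the injectivity of $C$. Hence $\phi$ is injective.
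\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:depth}]
We show that for general $s$ and all integers $k,r\geq0$, the following are equivalent:
\begin{enumerate}
\item[(H)] $\cK_r$ is $k$-negligible;
\item[(F)] $H^j_\xi(X_s,\Z/p(i))=0$ for all $i\leq k+\frac12$, all non-generic $\xi\in X_s$, and all $j\leq d_\xi-r$.
\end{enumerate}
The case $r=0$ is Theorem \ref{thm:main}(1). By Lemma \ref{lem:depth}, the case $r=1$ is Theorem \ref{thm:main}(2), and the cases $r\geq1$ together give Theorem \ref{thm:depth}. Both conditions are vacuous for $r>d$ and independent of $k$ for $k\geq d$. So we may fix $k$ and $r$.

By Proposition \ref{prop:compute}, for any hyperresolution, (F) is equivalent to
\[
H^j_\xi(\sD(\sN^a))=H^j_\xi(\sD(\sB^{a+1}))=0\qquad\text{for }a\leq k,\ \xi\text{ non-generic},\ j\leq d_\xi-r.
\]

\smallskip\noindent\textbf{Part 1.} (H) $\implies$ (F).

We use Setting \ref{set:log}. At a smooth point, the sheaves $\Omega^a$, $Z\Omega^a$, and $B\Omega^a$ are locally free. This gives the required vanishing for $\sN^a$ and $\sB^a$ when $a\geq1$. The vanishing for $\sN^0$ follows from Proposition \ref{prop:zero}, since regular rings are $F$-nilpotent.

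Now let $\xi\in Z_s$. By (H) and the reduction of Proposition \ref{prop:Hodge}(2),
\[
H^j_\xi(\Gamma_Z(\sO^a))=0\qquad\text{for }a\leq k\text{ and }j\leq d_\xi-r.
\]
Lemma \ref{lem:devissage} gives the same vanishing for $\Gamma_Z(\sN^a)$ and $\Gamma_Z(\sB^{a+1})$. Proposition \ref{prop:log} gives it for $\sL_Z(\sN^a)$ and $\sL_Z(\sB^{a+1})$. Triangle \eqref{eq:local} now yields (F).

\smallskip\noindent\textbf{Part 2.} (F) $\implies$ (H).

Suppose that (H) fails. We may lower $k$ and shrink $X$, so we may work in Setting \ref{set:fail}. Choose $j\leq n$ with $M^j_s\neq0$, as in \eqref{eq:b}. By \eqref{eq:c}, Lemma \ref{lem:devissage}, and \eqref{eq:local}, the map
\begin{equation}\label{eq:inj}
H^j_\xi(\Gamma_S(\sF))\to H^j_\xi(\sD(\sF))
\end{equation}
is injective for $\sF=\sN^k$ and for $\sF=\sB^{k+1}$. Consider the endomorphism $\phi$ of $M^j_s$ from Proposition \ref{prop:Frob}.

If $\phi$ is not injective, then $\iota$ has a nonzero kernel on $H^j_\xi(\Gamma_S(\sZ^k))$. By \eqref{T2} and \eqref{eq:inj}, we get $H^j_\xi(\sD(\sB^{k+1}))\neq0$.

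If $\phi$ is injective, then it has a nonzero fixed vector by Lemma \ref{lem:fixed}. So $\iota-C$ has a nonzero kernel. By \eqref{T3} and \eqref{eq:inj}, we get $H^j_\xi(\sD(\sN^k))\neq0$.

In both cases (F) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:integral}]
The unconditional implications follow from Theorem \ref{thm:main} for $k$ and $k-1$. Now assume Conjecture \ref{conj:ord}, and suppose that (H) fails for $r=0$ or $r=1$. After lowering $k$, we are in Part 2 above. By Proposition \ref{prop:Frob}, the map $\phi$ is injective for a dense set of $s$. For these $s$ we found $H^j_\xi(X_s,\Z/p(k))\neq0$ with $j\leq d_\xi-r$. So $X_s$ is not $k$-$F$-nilpotent if $r=0$, and not weakly $k$-$F$-nilpotent if $r=1$.
\end{proof}

\begin{rmk}\label{rmk:isolated}
For isolated singularities the proof explains the terminology. Suppose that $x$ is the only singular point of $X$ and that $\HRH(X)=k-1$. Then $S=Z=\{x\}$, and $M^j_s$ is the reduction of $\Gr^k_FH^j_{\{x\}}(X,\C)$. By Proposition \ref{prop:log},
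\[
H^j_x(X_s,\Z/p(k))=H^j_x(\Gamma_S(\sN^k))\qquad\text{for }j\leq d.
\]
All lower twists satisfy the required vanishing by Theorem \ref{thm:main}. Hence, for general $s$, the variety $X_s$ is $k$-$F$-nilpotent if and only if $\phi$ is nilpotent on $M^j_s$ for all $j\leq d$.
\end{rmk}

We finish with two examples in which the half step is needed.

\begin{egs}\label{egs}
\leavevmode
\begin{enumerate}
\item Let $X=\{x^4+y^4+z^4=0\}\subseteq\mathbf A^3$. Then $\HRH(X)=-1$, although the reductions are $F$-nilpotent for $p\equiv3\pmod4$ \cite{ST,DW}. By Theorem \ref{thm:main}, no reduction modulo a large prime is $\frac12$-$F$-nilpotent.

\item Let $X=\{x_0^3+\cdots+x_4^3=0\}\subseteq\mathbf A^5$ be the cone over the Fermat cubic threefold $V$. For $j\leq4$, the only nonzero group $H^j_{\{0\}}(X,\C)$ is $H^4_{\{0\}}(X,\C)=H^3(V,\C)$. It has Hodge types $(2,1)$ and $(1,2)$, so $\HRH(X)=0$.

The group $\mu_3^5$ acts on $X$ and on the blow-up of the vertex. The characters occurring in $H^3(V,\C)$ are the tuples in $\{1,2\}^5$ with sum $6$ or $9$, and the sum determines the Hodge type. Since $\phi$ is equivariant and $p$-linear, it sends the $\chi$-eigenspace of $M^4_s$ to the $\chi^p$-eigenspace. For $p\equiv2\pmod3$, raising to the power $p$ exchanges the two sums, so $\phi=0$. By Remark \ref{rmk:isolated}, the reduction modulo any large such prime is $1$-$F$-nilpotent. By Theorem \ref{thm:main}, it is not $\frac32$-$F$-nilpotent.
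\end{enumerate}
\end{egs}

\begin{thebibliography}{BBLSZ}

\bibitem[BB]{BB} M.~Blickle and R.~Bondu, \emph{Local cohomology multiplicities in terms of \'etale cohomology}, Ann. Inst. Fourier \textbf{55} (2005).

\bibitem[BBLSZ]{BBLSZ} B.~Bhatt, M.~Blickle, G.~Lyubeznik, A.~K.~Singh, and W.~Zhang, \emph{Applications of perverse sheaves in commutative algebra}, arXiv:2308.03155.

\bibitem[BK]{BK} S.~Bloch and K.~Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES \textbf{63} (1986).

\bibitem[BST]{BST} B.~Bhatt, K.~Schwede, and S.~Takagi, \emph{The weak ordinarity conjecture and $F$-singularities}, Adv. Stud. Pure Math. \textbf{74} (2017).

\bibitem[Bur]{Burke} A.~Burke, \emph{Local cohomological defect and a conjecture of Musta\c{t}\u{a}--Popa}, arXiv:2602.05197.

\bibitem[CDO]{CDO} Q.~Chen, B.~Dirks, and S.~Olano, \emph{Partial cohomologically complete intersections via Hodge theory}, preprint.

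\bibitem[DOR]{DOR} B.~Dirks, S.~Olano, and D.~Raychaudhury, \emph{A Hodge theoretic generalization of $\Q$-homology manifolds}, preprint, 2025.

\bibitem[DW]{DW} B.~Dirks and J.~Witaszek, \emph{$F$-nilpotence and Hodge filtrations beyond isolated singularities}, arXiv:2609.07804.

\bibitem[EM]{EM} E.~Elmanto and M.~Morrow, \emph{Motivic cohomology of equicharacteristic schemes}, arXiv:2309.08463.

\bibitem[Gei]{Geisser} T.~Geisser, \emph{Arithmetic cohomology over finite fields and special values of $\zeta$-functions}, Duke Math. J. \textbf{133} (2006).

\bibitem[GNPP]{GNPP} F.~Guill\'en, V.~Navarro Aznar, P.~Pascual Gainza, and F.~Puerta, \emph{Hyperr\'esolutions cubiques et descente cohomologique}, Lecture Notes in Math. 1335, Springer, 1988.

\bibitem[Har]{Hara} N.~Hara, \emph{A characterization of rational singularities in terms of injectivity of Frobenius maps}, Amer. J. Math. \textbf{120} (1998).

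\bibitem[HS]{HS} R.~Hartshorne and R.~Speiser, \emph{Local cohomological dimension in characteristic $p$}, Ann. of Math. \textbf{105} (1977).

\bibitem[Ill]{Illusie} L.~Illusie, \emph{Ordinarit\'e des intersections compl\`etes g\'en\'erales}, The Grothendieck Festschrift II, Birkh\"auser, 1990.

\bibitem[KW]{KW} T.~Kawakami and J.~Witaszek, \emph{Higher $F$-rational singularities}, arXiv:2604.12362.

\bibitem[MeS]{MS97} V.~B.~Mehta and V.~Srinivas, \emph{A characterization of rational singularities}, Asian J. Math. \textbf{1} (1997).

\bibitem[MP]{MP} M.~Musta\c{t}\u{a} and M.~Popa, \emph{Hodge filtration on local cohomology, Du Bois complex, and local cohomological dimension}, Forum Math. Pi \textbf{10} (2022).

\bibitem[MuS]{MS11} M.~Musta\c{t}\u{a} and V.~Srinivas, \emph{Ordinary varieties and the comparison between multiplier ideals and test ideals}, Nagoya Math. J. \textbf{204} (2011).

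\bibitem[PP]{PP} S.~G.~Park and M.~Popa, \emph{Hodge symmetry and Lefschetz theorems for singular varieties}, preprint.

\bibitem[Ram]{Ram} N.~Ramachandran, \emph{Values of zeta functions at $s=1/2$}, Int. Math. Res. Not. (2005).

\bibitem[Sai88]{Sai88} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS \textbf{24} (1988).

\bibitem[Sai90]{Sai90} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS \textbf{26} (1990).

\bibitem[Sai00]{Sai00} M.~Saito, \emph{Mixed Hodge complexes on algebraic varieties}, Math. Ann. \textbf{316} (2000).

\bibitem[Smi]{Smith} K.~E.~Smith, \emph{$F$-rational rings have rational singularities}, Amer. J. Math. \textbf{119} (1997).

\bibitem[ST]{ST} V.~Srinivas and S.~Takagi, \emph{Nilpotence of Frobenius action and the Hodge filtration on local cohomology}, Adv. Math. \textbf{305} (2017).

\end{thebibliography}

\end{document}
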